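\documentclass{amsart}
\usepackage{amssymb,mathrsfs,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\Bbbk}
\newcommand{\ubk}{\underline{\bk}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\tE}{\widetilde{\cE}}
\newcommand{\oE}{\overline{\cE}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Perv}{\mathsf{Perv}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Ind}{\mathbf{I}}
\newcommand{\Res}{\mathbf{R}}
\newcommand{\simto}{\xrightarrow{\sim}}
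\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Modular generalized Springer correspondence: a short case-free proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the modular generalized Springer correspondence of Achar, Henderson, Juteau and Riche, for every connected complex reductive group. It uses no Mackey formula and no classification of root systems, nilpotent orbits or component groups. The main point is that a distinguished nilpotent orbit of a Levi subgroup, together with a local system on it, can be recovered from the induced orbit and the induced local system. This comes from a dimension count for an $\fsl_2$-triple.
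\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Summary}

Lusztig's generalized Springer correspondence~\cite{Lu1} sorts the simple equivariant perverse sheaves on a nilpotent cone into series, and labels each series by the irreducible representations of a relative Weyl group. Achar, Henderson, Juteau and Riche extended it to coefficients of positive characteristic, first for $\mathrm{GL}(n)$~\cite{AHJR1}, then for classical groups~\cite{AHJR2}, and finally in general~\cite[Theorem~1.1]{AHJR3}.

The purpose of this paper is to prove their general theorem by a shorter argument that treats all groups at once. The hypotheses are the same as theirs, and so is the resulting bijection.

\subsection{Formulation of the correspondence}

Let $G$ be a connected reductive group over $\C$, with Lie algebra $\fg$ and nilpotent cone $\cN_G$. Let $\bk$ be a field of any characteristic. Sheaves have coefficients in $\bk$ and are taken in the strong topology. We write $\fN_{G,\bk}$ for the set of pairs $(\cO,\cE)$ formed by a nilpotent orbit and an isomorphism class of irreducible $G$-equivariant local systems on it. These pairs label the simple objects $\IC(\cO,\cE)$ of $\Perv_G(\cN_G,\bk)$.

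Each parabolic subgroup $P$ with Levi factor $L$ gives an exact induction functor $\Ind_{L\subset P}^G$ from $\Perv_L(\cN_L,\bk)$ to $\Perv_G(\cN_G,\bk)$. A pair in $\fN_{G,\bk}$ is \emph{cuspidal} if its $\IC$ sheaf is not a quotient of an object induced from a proper Levi subgroup.

By a \emph{datum} we mean a triple $c=(L,\cO,\cE)$, with $L$ a Levi subgroup of $G$ and $(\cO,\cE)\in\fN_{L,\bk}$. We call $c$ \emph{cuspidal} if $(\cO,\cE)$ is cuspidal for $L$. In that case its \emph{induction series} $\fN^c_{G,\bk}\subset\fN_{G,\bk}$ consists of the labels of the simple quotients of $\Ind_{L\subset P}^G(\IC(\cO,\cE))$. (The choice of $P$ is immaterial, by Proposition~\ref{prop:quoted}(2).) The group $G$ acts on data by conjugation, and $\fM_{G,\bk}$ denotes a set containing one cuspidal datum from each conjugacy class.

Following~\cite{AHJR3}, we call $\bk$ \emph{big enough} for $G$ if the local system of every datum is absolutely irreducible.

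\begin{thm}[Achar--Henderson--Juteau--Riche]\label{thm:main}
Let $\bk$ be big enough for $G$. Then
\begin{equation}\label{eqn:partition}
\fN_{G,\bk}=\bigsqcup_{c\in\fM_{G,\bk}}\fN^c_{G,\bk},
\end{equation}
and each cuspidal datum $c=(L,\cO,\cE)$ determines a canonical bijection
\begin{equation}\label{eqn:bijection}
\fN^c_{G,\bk}\longleftrightarrow\Irr(\bk[N_G(L)/L]).
\end{equation}
Together these put $\fN_{G,\bk}$ in bijection with $\bigsqcup_{(L,\cO,\cE)\in\fM_{G,\bk}}\Irr(\bk[N_G(L)/L])$.
\end{thm}

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

Both the original proof and ours start from two facts. Cuspidal pairs live on distinguished orbits, and the Fourier transform of an induced cuspidal sheaf is an intersection cohomology complex $\cK_c$ on $\fg$ attached to a cuspidal datum $c$. From there the original proof has three parts.
\begin{enumerate}
\item[(a)] The series are disjoint. This is deduced from a geometric Mackey formula~\cite[Section~2]{AHJR3}.
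\item[(b)] The group $N_G(L)$ fixes each distinguished orbit of $L$~\cite[Lemma~2.9]{AHJR2} and each irreducible equivariant local system on it~\cite[Proposition~3.1]{AHJR3}. Both statements are checked type by type. The second involves the component groups for spin groups and lists of orbits for the Levi subgroups of the exceptional groups.
\item[(c)] A certain $2$-cocycle on $N_G(L)/L$ has a canonical trivialization. This is~\cite[Theorem~3.1]{AHJR2}, to which Section~3 of that paper is devoted.
\end{enumerate}

We obtain all three from the restriction of $\cK_c$ to the orbit induced from $\cO$. In Section~\ref{sec:induced} we show that this restriction is a shifted irreducible local system which, for a given $L$, determines $(\cO,\cE)$. As $\cK_c$ depends only on the conjugacy class of $c$, this proves~(b). Then~(a) follows in a few lines from the Jordan decomposition. For~(c), we scale each intertwining operator so that it acts as the identity on the same irreducible local system. These two steps are carried out in Section~\ref{sec:completion}.

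The proof relies on no result of~\cite{AHJR2} or~\cite{AHJR3}. It quotes the background material of~\cite[Section~2]{AHJR1}, on which the original proof also rests and which we state in Section~\ref{sec:background}. It also quotes the dimension formula for induced orbits, and textbook facts on $\fsl_2$-triples.

\begin{rmk}
We know of no complete proof of Theorem~\ref{thm:main} other than the original one, which is surveyed in~\cite{AHJR4}. Psaromiligkos and Riche~\cite{PR} have since treated disconnected groups. They too prove disjointness by a Mackey formula, and they label a series by the simple modules of a twisted group algebra of the stabilizer of $(\cO,\cE)$. In their setting the stabilizer can be proper and the twist nontrivial, so (b) and (c) are special to connected groups.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:background}
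%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Nothing in this section is new. For a connected group, equivariant perverse sheaves form a full subcategory of all perverse sheaves, closed under subquotients, and likewise for local systems. We use this without further mention. Stabilizers are denoted by subscripts, and $A_L(x)=L_x/L_x^\circ$.

\subsection{The perverse sheaf attached to a datum}\label{ss:Kc}

Let $c=(L,\cO,\cE)$ be a datum. Let $\fz$ be the centre of $\fl$, and put $\fz^\circ=\{s\in\fz\mid G_s^\circ=L\}$. Consider
\[
\varpi:\tY=G\times^L(\cO+\fz^\circ)\longrightarrow Y=G\cdot(\cO+\fz^\circ),\qquad g*\xi\mapsto g\cdot\xi .
\]
Both varieties are smooth and irreducible, and $Y$ is locally closed in $\fg$. The map $\varpi$ is a Galois covering, whose group is the stabilizer of $\cO$ in $N_G(L)/L$; see~\cite[proof of Lemma~5.1.28]{Le} or~\cite[\S2.6]{AHJR1}. The class of $n$ acts by
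\begin{equation}\label{eqn:deck}
g*\xi\mapsto gn^{-1}*(n\cdot\xi).
\end{equation}
Let $\tE$ be the $G$-equivariant local system on $\tY$ that restricts to $\cE\boxtimes\ubk$ on $1*(\cO+\fz^\circ)$, and define
\[
\cK_c=\IC(Y,\varpi_*\tE).
\]
For any $n\in G$, formula~\eqref{eqn:deck} is an isomorphism over $Y$ from the pair $(\tY,\tE)$ of $c$ to that of $n\cdot c$. Hence
\begin{equation}\label{eqn:conj}
\cK_{n\cdot c}\cong\cK_c\qquad\text{for all }n\in G.
\end{equation}

\subsection{Induction and Fourier transform}

Fix a nondegenerate invariant symmetric bilinear form on $\fg$, and give each Levi subalgebra the restricted form. The Fourier--Sato transform $\bT_\fg$ is then an autoequivalence of the category of conic $G$-equivariant perverse sheaves on $\fg$. This category contains $\Perv_G(\cN_G,\bk)$ and is closed under subquotients.

The following statements adapt results of Lusztig, Letellier and Mirkovi\'c~\cite{Lu1,Le,Mi} to arbitrary $\bk$. Part~(1) is~\cite[Proposition~2.17]{AHJR1}, with induction written as in~\cite[Lemma~2.14]{AHJR1}. Part~(2) is~\cite[Corollaries~2.12 and~2.18]{AHJR1}.

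\begin{prop}\label{prop:quoted}
Let $c=(L,\cO,\cE)$ be a datum, $P$ a parabolic subgroup with Levi factor $L$, and $\fu$ the Lie algebra of its unipotent radical.
\begin{enumerate}
\item Let $\pi:G\times^P(\overline{\cO}+\fz+\fu)\to\fg$ be the action map. Then
\[
\cK_c\cong\pi_!\,\IC\bigl(G\times^P(\cO+\fz+\fu),\widehat{\cE}\bigr),
\]
where $\widehat{\cE}$ is the $G$-equivariant local system whose restriction to $1*(\cO+\fz+\fu)$ is the pull-back of $\cE$.
\item If $c$ is cuspidal, there is a unique cuspidal datum $c'=(L,\cO',\cE')$ with $\bT_\fl(\IC(\cO,\cE))\cong\IC(\cO'+\fz,\cE'\boxtimes\ubk)$, and
\[
\bT_\fg\bigl(\Ind_{L\subset P}^G(\IC(\cO,\cE))\bigr)\cong\cK_{c'}.
\]
\end{enumerate}
\end{prop}

\subsection{Distinguished data}

A nilpotent orbit of $L$ is \emph{distinguished} if it meets no proper Levi subalgebra of $\fl$. We apply the same word to any datum with such an orbit. The next lemma is~\cite[Proposition~2.6]{AHJR2}, the modular form of~\cite[Proposition~2.8]{Lu1}. We include a proof by the usual localization of Euler characteristics.

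\begin{lem}\label{lem:dist}
Cuspidal data are distinguished.
\end{lem}

\begin{proof}
We may assume that $L=G$. Let $\cF=\IC(\cO,\cE)$ be cuspidal, and suppose that some $x\in\cO$ lies in the Lie algebra of a Levi factor $M$ of a proper parabolic subgroup $Q$. Let $\fu_Q$ be the Lie algebra of the unipotent radical of $Q$. By~\cite[Proposition~2.1]{AHJR1}, the parabolic restriction ${}'\Res^G_{M\subset Q}(\cF)$ is zero. By definition, its stalk at $x$ is $R\Gamma_c(x+\fu_Q,\cF)$.

A suitable cocharacter $\C^\times\to Z(M)$ acts on $x+\fu_Q$ with $x$ as its only fixed point, and it preserves the integer-valued constructible function $\xi\mapsto\chi(\cF_\xi)$. A variety on which $\C^\times$ acts without fixed points has Euler characteristic zero. So
\[
\chi\bigl(R\Gamma_c(x+\fu_Q,\cF)\bigr)=\chi(\cF_x)=\pm\operatorname{rank}\cE\neq0,
\]
a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
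\section{Induction from distinguished orbits}\label{sec:induced}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section we fix a parabolic subgroup $P=L\ltimes U$, with Lie algebra $\fp=\fl\oplus\fu$. We also fix a maximal torus $T\subset L$ and a Borel subgroup $B$ with $T\subset B\subset P$. We state the geometric result on which the paper rests, apply it to $\cK_c$, and then prove it.

\subsection{Statement of the result}

Let $\cO\subset\cN_L$ be an orbit. The closed irreducible set $G\cdot(\overline{\cO}+\fu)$ has a dense orbit $\cO^G$, the \emph{induced orbit} of Lusztig and Spaltenstein~\cite{LS}. By~\cite[Theorem~7.1.1]{CM},
\begin{equation}\label{eqn:dim}
\dim\cO^G=\dim\cO+2\dim\fu.
\end{equation}
The following properties also go back to~\cite{LS}.

\begin{lem}\label{lem:LS}
The set $\cO^G\cap(\overline{\cO}+\fu)$ is a single $P$-orbit, and it is an open subset of $\cO+\fu$. Let $y$ belong to it, and let $x\in\cO$ be the $\fl$-component of $y$. Then $\fg_y\subset\fp$, $\dim\fg_y=\dim\fl_x$, and the projection $P\to L$ induces a surjection $P_y\to A_L(x)$.
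\end{lem}

\begin{proof}
By~\eqref{eqn:dim}, the irreducible variety $G\times^P(\overline{\cO}+\fu)$ has dimension $\dim\cO^G$. So any $G$-orbit in it that maps onto $\cO^G$ is open, and there is just one such orbit. This proves the first assertion, and shows that $\dim P_y=\dim G_y$. This common dimension is $\dim L_x$, again by~\eqref{eqn:dim}. Finally, $L_xU/P_y\cong\cO^G\cap(x+\fu)$ is open in an affine space and hence connected. So $P_y$ meets every component of $L_xU$.
\end{proof}

A \emph{characteristic} of a nilpotent element $e$ is the middle term $h$ of an $\fsl_2$-triple $(e,h,f)$, the zero triple being allowed. Every nilpotent orbit has exactly one dominant characteristic in $\ft$, and this characteristic determines the orbit~\cite[\S\S3.3--3.5]{CM}. We denote it by $h_{\cO}$ for the $L$-orbit $\cO$ and by $h_{\cO^G}$ for the $G$-orbit $\cO^G$. Dominance refers to $B\cap L$ and to $B$ respectively.

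\begin{thm}\label{thm:induced}
Suppose that $\cO$ is distinguished.
\begin{enumerate}
\item We have $G_y\subset P$ for all $y\in\cO^G\cap(\cO+\fu)$.
\item The projection $\fl=[\fl,\fl]\oplus\fz\to[\fl,\fl]$ sends $h_{\cO^G}$ to $h_\cO$. In particular, $\cO\mapsto\cO^G$ is injective on the distinguished orbits of $L$.
\end{enumerate}
\end{thm}

\begin{rmk}
Part~(1) is known~\cite[Lemma~3.11]{AHJR2}, and the condition $G_y\subset P$ already plays a role in Bonnaf\'e's work~\cite{Bo}. We reprove it because it comes out of the same computation as~(2). Part~(2) is a partial converse of the classical rule that a weighted Dynkin diagram obtained by adding $2$'s to that of $\cO$ belongs to $\cO^G$; see~\cite[Proposition~3.1]{PS}. We have not found~(2) in the literature, though it may be known to specialists.
\end{rmk}

\subsection{The action of the normalizer}

Here is the consequence that replaces the case-by-case arguments. The field $\bk$ is arbitrary.

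\begin{prop}\label{prop:fixed}
Let $c=(L,\cO,\cE)$ be a distinguished datum.
\begin{enumerate}
\item The support of $\cK_c|_{\cN_G}$ is the closure of $\cO^G$. The restriction $\cK_c|_{\cO^G}$ is a shift of an irreducible local system $\cE^G$, and $\End(\cE^G)\cong\End(\cE)$.
\item The group $N_G(L)$ fixes $\cO$ and the isomorphism class of $\cE$.
\end{enumerate}
\end{prop}

\begin{proof}
We compute $\cK_c$ using Proposition~\ref{prop:quoted}(1) and base change. An element of $\overline{\cO}+\fz+\fu$ is nilpotent exactly when its $\fz$-component is zero. So $\pi^{-1}(\cN_G)=G\times^P(\overline{\cO}+\fu)$, and $\cK_c|_{\cN_G}$ vanishes outside the closure of $\cO^G$.

Take $y$ and $x$ as in Lemma~\ref{lem:LS}. By that lemma, $\pi^{-1}(\cO^G)\cong G/P_y$ lies in $G\times^P(\cO+\fz+\fu)$. By Theorem~\ref{thm:induced}(1), $\pi$ maps it isomorphically onto $\cO^G\cong G/G_y$. Hence $\cK_c|_{\cO^G}$ is a shift of the $G$-equivariant local system $\cE^G$ whose stalk at $y$ is the inflation of $\cE_x$ along the surjection
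\begin{equation}\label{eqn:surj}
G_y=P_y\twoheadrightarrow A_L(x).
\end{equation}
Inflation along a surjection is fully faithful and preserves irreducibility. This proves~(1).

Now let $n\in N_G(L)$. Then $n\cdot c=(L,\cO_1,\cE_1)$ is a distinguished datum with the same Levi subgroup, so the computation above applies to it \emph{with the same $P$}. Since $\cK_{n\cdot c}\cong\cK_c$ by~\eqref{eqn:conj}, we get $\cO_1^G=\cO^G$ and $\cE_1^G\cong\cE^G$. The first equality gives $\cO_1=\cO$, by Theorem~\ref{thm:induced}(2). We may therefore use the same $y$ for both data. Then $(\cE_1)_x$ and $\cE_x$ have isomorphic inflations along~\eqref{eqn:surj}, so $\cE_1\cong\cE$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:induced}}

Let $(e,h,f)$ be an $\fsl_2$-triple in $\fg$, and let $\fg(i)$ be the $i$-eigenspace of $\operatorname{ad}h$. We need the following standard facts, for $G$ and for $L$.
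\begin{enumerate}
\item[(i)] We have $\dim\fg_e=\dim\fg(0)+\dim\fg(1)$, and $[e,\fg(i)]=\fg(i+2)$ for $i\geq0$. Both are read off from the decomposition of $\fg$ into simple $\fsl_2$-modules.
\item[(ii)] The space $\fg_e$ is the direct sum of $\fg_e\cap[e,\fg]$ and the centralizer of the triple, which is the Lie algebra of a reductive subgroup~\cite[\S3.7]{CM}.
\item[(iii)] The group $G_e$ lies in the parabolic subgroup with Lie algebra $\bigoplus_{i\geq0}\fg(i)$~\cite[Proposition~5.9]{Ja}.
\item[(iv)] (Morozov's lemma.) Any $h'\in[e,\fg]$ with $[h',e]=2e$ is a characteristic of $e$~\cite[Chapter~VIII, \S11, Lemma~6]{Bou}.
\end{enumerate}

Let $y\in\cO^G\cap(\cO+\fu)$, and let $h$ be a characteristic of $y$.

\emph{Step 1: $h$ lies in $\fp$.} The orbit $P\cdot y=\cO^G\cap(\cO+\fu)$ is stable under scaling, so $y$ lies in its tangent space $[\fp,y]$. Choose $a\in\fp$ with $[a,y]=2y$. Then $h-a\in\fg_y\subset\fp$, so $h$ is a semisimple element of $\fp$. After conjugating $(y,h)$ by an element of $P$, we may assume that $h$ lies in $\ft$ and is dominant for $B\cap L$. Let $x\in\cO$ be the $\fl$-component of $y$, and let $h'$ be the projection of $h$ to $[\fl,\fl]$.

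\emph{Step 2: $h'=h_\cO$.} Since $\operatorname{ad}h$ preserves $\fl$ and $\fu$, we have $[h',x]=[h,x]=2x$. Choose an $\fsl_2$-triple $(x,h_0,f_0)$ in $\fl$. Then $h'-h_0\in\fl_x\cap[\fl,\fl]$. Because $x$ is distinguished, every semisimple element of $\fl_x$ lies in $\fz$. The Lie algebra of a reductive group is spanned by semisimple elements, so~(ii) becomes
\[
\fl_x=\fz\oplus(\fl_x\cap[x,\fl]).
\]
It follows that $h'-h_0\in[x,\fl]$. As $h_0=[x,f_0]$, we get $h'\in[x,\fl]$. By~(iv), $h'$ is a characteristic of $x$. It is dominant, so it equals $h_\cO$.

\emph{Step 3: the dimension count.} Grade $\fg$ by $\operatorname{ad}h$. On $\fl$ this is the grading by $\operatorname{ad}h'$. Applying~(i) to both $y$ and $x$, and using Lemma~\ref{lem:LS}, we find that
\[
\dim\fg(0)+\dim\fg(1)=\dim\fg_y=\dim\fl_x=\dim\fl(0)+\dim\fl(1).
\]
Therefore $\fg(0)$ and $\fg(1)$ are contained in $\fl$. Since $y\in\fp$ and $\fg(i+2)=[y,\fg(i)]$ for $i\geq0$, induction on $i$ gives
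\[
\fg(i)\subset\fp\qquad\text{for all }i\geq0.
\]
By~(iii), this proves part~(1). It also shows that $\alpha(h)>0$ for every root $\alpha$ of $\fu$, because $\fg_{-\alpha}\not\subset\fp$. So $h$ is dominant for $B$, that is, $h=h_{\cO^G}$. Part~(2) now follows from Step~2.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completion of the proof}\label{sec:completion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to describe the simple quotients of $\cK_c$ for a distinguished datum $c=(L,\cO,\cE)$. We keep the notation of \S\ref{ss:Kc}, put $W=N_G(L)/L$, and begin with three observations.

First, the simple quotients of $\cK_c$ are the $\IC(Y,\cD)$ with $\cD$ a simple quotient of $\varpi_*\tE$. Indeed, $\cK_c$ has no nonzero quotient supported on $\overline{Y}\smallsetminus Y$, and the functor $\IC(Y,-)$ is fully faithful.

Second, $\tE$ is irreducible and $\End(\tE)$ embeds in $\End(\cE)$. This holds because $\tY$ is connected and $\tE$ restricts to $\cE$ on $1*(\cO+s)$, for any $s\in\fz^\circ$.

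Third, Proposition~\ref{prop:fixed}(2) shows that the Galois group of $\varpi$ is all of $W$, and that $w_*\tE\cong\tE$ for every $w\in W$. Consequently
\begin{equation}\label{eqn:isotypic}
\varpi^*\varpi_*\tE\cong\bigoplus_{w\in W}w_*\tE\cong\tE^{\oplus|W|}.
\end{equation}

\subsection{Disjointness}

\begin{prop}\label{prop:disjoint}
Let $c_i=(L_i,\cO_i,\cE_i)$, $i=1,2$, be distinguished data. If $\cK_{c_1}$ and $\cK_{c_2}$ have a common simple quotient, then $c_1$ and $c_2$ are conjugate.
\end{prop}

\begin{proof}
Write the common quotient as $\IC(Y_1,\cD_1)\cong\IC(Y_2,\cD_2)$. Both $Y_1$ and $Y_2$ are open and dense in its support, so they share a point $\xi$. After conjugating each $c_i$, we may assume that $\xi=x_i+s_i$ with $x_i\in\cO_i$ and $s_i\in\fz_i^\circ$. This is the Jordan decomposition of $\xi$, so $x_1=x_2$ and $s_1=s_2$. Hence $L_i=G_{s_i}^\circ$ and $\cO_i=L_i\cdot x_i$ do not depend on $i$.

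The two data thus have the same covering $\varpi$, and $\cD_1\cong\cD_2$. By~\eqref{eqn:isotypic}, $\varpi^*\cD_i$ is a nonzero direct sum of copies of $\tE_i$. So $\tE_1\cong\tE_2$, and therefore $\cE_1\cong\cE_2$.
\end{proof}

\begin{rmk}
The first paragraph of this proof is the argument of~\cite[Corollary~2.2]{AHJR2}. The second is Clifford theory, of the kind used in~\cite[Lemma~2.3]{AHJR2} and~\cite[Section~2]{PR}.
\end{rmk}

\subsection{Parametrization}

Since $W$ acts freely on $\tY$, the functor $\varpi^*$ identifies local systems on $Y$ with $W$-equivariant local systems on $\tY$, whatever the characteristic of $\bk$. A finite-dimensional representation $V$ of $W$ is an equivariant constant sheaf on $\tY$. We write $\cL_V$ for the corresponding local system on $Y$.

\begin{prop}\label{prop:param}
Let $c$ be a distinguished datum with $\End(\cE)=\bk$. Then $\tE$ descends canonically to a local system $\oE$ on $Y$, and $V\mapsto\IC(Y,\oE\otimes\cL_V)$ is a bijection from $\Irr(\bk[W])$ to the set of isomorphism classes of simple quotients of $\cK_c$.
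\end{prop}

\begin{proof}
By Proposition~\ref{prop:fixed}(1), restriction to $\cO^G$ gives a homomorphism of $\bk$-algebras
\[
\varepsilon:\End(\varpi_*\tE)=\End(\cK_c)\longrightarrow\End(\cE^G)=\bk.
\]
It involves no choice, since $\cO^G$ is the dense orbit in the support of $\cK_c|_{\cN_G}$.

For each $w\in W$ there is an isomorphism $\theta_w:w_*\tE\simto\tE$, unique up to a scalar. Because $\varpi\circ w=\varpi$, the map $\varpi_*\theta_w$ is an automorphism of $\varpi_*\tE$, so $\varepsilon(\varpi_*\theta_w)\neq0$. We fix the scalar by requiring that
\begin{equation}\label{eqn:normalize}
\varepsilon(\varpi_*\theta_w)=1.
\end{equation}
For $v,w\in W$, the isomorphism $\theta_v\circ v_*\theta_w:(vw)_*\tE\simto\tE$ has direct image $\varpi_*\theta_v\circ\varpi_*\theta_w$. It therefore satisfies~\eqref{eqn:normalize}, and so equals $\theta_{vw}$. Thus $(\theta_w)_{w\in W}$ is an equivariant structure on $\tE$. Let $\oE$ be its descent to $Y$.

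As $\End(\tE)=\bk$, the functor $V\mapsto\tE\otimes V$ is an equivalence from finite-dimensional vector spaces to finite direct sums of copies of $\tE$. The equivariant structures on $\tE\otimes V$ are then exactly the families $\theta_w\otimes\rho(w)$, where $\rho$ is a representation of $W$ on $V$. Hence $V\mapsto\oE\otimes\cL_V$ is an equivalence from representations of $W$ to those local systems on $Y$ whose pull-back is a direct sum of copies of $\tE$. The latter category is closed under subquotients, and the projection formula gives
\[
\varpi_*\tE\cong\oE\otimes\varpi_*\ubk\cong\oE\otimes\cL_{\bk[W]}.
\]
So the simple quotients of $\varpi_*\tE$ correspond to those of the regular representation, which are all the irreducible representations of $W$.
\end{proof}

\begin{rmk}
The idea of normalizing on the induced orbit is Lusztig's~\cite[Theorem~9.2]{Lu1}; see also~\cite[Sections~6--7]{Lu2}. It underlies~\cite[Theorem~3.1]{AHJR2} as well. In the form~\eqref{eqn:normalize} it requires no decomposition of $\cK_c$ into direct summands, so the characteristic of $\bk$ plays no role.
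\end{rmk}

\subsection{Proof of Theorem~\ref{thm:main}}

Every simple object $\cF$ of $\Perv_G(\cN_G,\bk)$ lies in some series, as in~\cite[Corollary~2.7]{AHJR1}. Namely, take $L$ minimal such that $\cF$ is a quotient of an object induced from $L$. By exactness of induction, the object being induced can be taken to be simple. By exactness and transitivity, it is then cuspidal.

Let $c=(L,\cO,\cE)$ be a cuspidal datum. By Proposition~\ref{prop:quoted}(2), $\bT_\fg$ identifies $\fN^c_{G,\bk}$ with the set of isomorphism classes of simple quotients of $\cK_{c'}$. The datum $c'=(L,\cO',\cE')$ is cuspidal, hence distinguished by Lemma~\ref{lem:dist}.

If the series of $c_1$ and $c_2$ meet, then $c_1'$ and $c_2'$ are conjugate by Proposition~\ref{prop:disjoint}. The map $c\mapsto c'$ commutes with conjugation because the bilinear form is $G$-invariant, and it is injective because $\bT_\fl$ is an equivalence. So $c_1$ and $c_2$ are conjugate. This proves~\eqref{eqn:partition}, for any field $\bk$.

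If $\bk$ is big enough, then $\End(\cE')=\bk$, and Proposition~\ref{prop:param} applied to $c'$ gives~\eqref{eqn:bijection}. Explicitly, $V\in\Irr(\bk[N_G(L)/L])$ corresponds to the simple perverse sheaf
\[
\bT_\fg^{-1}\bigl(\IC(Y',\overline{\cE'}\otimes\cL_V)\bigr),
\]
where $Y'$ is the variety attached to $c'$. This completes the proof.\qed

\subsection{Comparison with the original bijection}

We finish by checking that~\eqref{eqn:bijection} is the bijection of~\cite{AHJR3}. That bijection is given by the same formula, but with $\oE$ defined as in~\cite[Theorem~3.1]{AHJR2}. There one takes the unique indecomposable summand $\cD_0$ of $\varpi_*\tE$ whose $\IC$ extension is nonzero on $\cO^G$, and $\oE$ is its head, which is irreducible. So it is enough to show that our $\oE$ is a quotient of $\cD_0$.

Let $q:\varpi_*\tE=\varpi_*\varpi^*\oE\to\oE$ be summation over the fibres. It is nonzero, and $q\circ\varpi_*\theta_w=q$ for all $w$. By adjunction and~\eqref{eqn:isotypic}, the $\varpi_*\theta_w$ form a basis of $\End(\varpi_*\tE)$. Hence $q\circ a=\varepsilon(a)q$ for every endomorphism $a$. If $a$ is an idempotent with image $\cD_0$, then $\varepsilon(a)=1$, so $q\circ a=q$. Thus $q$ is nonzero on $\cD_0$, and maps it onto the irreducible local system $\oE$.

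\end{document}
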